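# On the rationality of chromatic cardinalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambidexterity assigns to each π-finite space a cardinality in $\pi_0$ of the $K(n)$-local sphere. Carmeli and Yuan found that for $p=2$ and $n=1$ it need not be a $p$-adic integer. We show that the same failure occurs at an odd prime, namely for $p=3$ and $n=2$, and at every height when $p=2$. This settles the rationality question in heights at most two: all cardinalities are rational exactly when $p-1\nmid n$. The main tool is a fixed point formula at height $p-1$. It computes a torsion term in the dimension of any dualizable $K(n)$-local spectrum from the fiber of its Morava module at one CM point of Lubin–Tate space.

## 1 Introduction

Let $p$ be a prime, let $n\geq1$, and let $\mathbb S$ be the $K(n)$-local sphere. For a π-finite space $A$, Hopkins and Lurie [HL] construct an equivalence between the $K(n)$-local cochains $\mathbb S^A$ and chains $\mathbb S[A]$. The *cardinality* $|A|\in\pi_0\mathbb S$ is the composite
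$$\mathbb S\to\mathbb S^A\simeq\mathbb S[A]\to\mathbb S .$$
At height zero the same construction gives $|BG|=1/|G|$. By [CSY22], cardinalities lift to the $T(n)$-local sphere.

Call an element of $\pi_0\mathbb S$ *rational* if it lies in the subring $\mathbf Z_p$. The image of $|A|$ in Morava $E$-theory is always a $p$-local integer, given by an explicit count [Lur, BMCSY]. So $|A|$ is rational exactly when this count is already valid in the sphere.

**Question 1.0.1.** For which $(p,n)$ is the cardinality of every π-finite space rational? Is this always so when $p$ is odd?

If $n^2<2p-2$ and $p-1\nmid n$, then $\pi_0\mathbb S=\mathbf Z_p$ by sparseness of the descent spectral sequence, and there is nothing to prove. For $(p,n)=(2,1)$, Carmeli and Yuan [CY] show that $|BC_2|=1+\varepsilon$ with $\varepsilon$ nonzero and nilpotent. As far as we know, no irrational cardinality has been found at an odd prime.

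Our main theorem provides one.

**Theorem 1.0.2.** *Suppose that $(p,n)=(3,2)$, or that $p=2$ and $n$ is arbitrary. Then some connected π-finite $p$-space has irrational cardinality in the $K(n)$-local sphere, and hence also in the $T(n)$-local sphere.*

Together with sparseness, this gives a complete answer in low heights.

**Corollary 1.0.3.** *For $n\leq2$, all cardinalities in $\pi_0\mathbb S$ are rational if and only if $p-1\nmid n$.*

For $p=3$ the space is a component of the fixed locus of an iterate of an explicit correspondence between 2-types. We do not determine which iterate. We also do not decide Question 1.0.1 for odd $p$ and $n\geq3$ outside the sparse range.

The case $p=3$ rests on a formula valid at every odd prime. Let $n=p-1$, let $\zeta$ be a primitive $p$th root of unity, and put $\varpi=\zeta-1$, $k=\overline{\mathbf F}_p$ and $O=W(k)[\zeta]$. Let $E$ be Morava $E$-theory of height $n$ over $k$. The group $\mathbf Z_p[\zeta]^\times$ acts on $E$ and fixes a CM point $E_0\to O$. Choose $g\in1+\varpi^2\mathbf Z_p[\zeta]$, and let
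$$U=\langle\sigma\rangle\times\langle g\rangle=C_p\times\mathbf Z$$
act on $E$, with $\sigma$ acting as $\zeta$.

Let $X$ be a dualizable $K(n)$-local spectrum. Let $V$ be the derived fiber of $E_0X$ minus that of $E_1X$ over $O[1/p]$. This is a virtual representation of $U$, and we write $V_j$ for the part on which $\sigma$ acts by $\zeta^j$. Define a homomorphism $t\colon O^\times\to k$ by $t([c](1+a\varpi))=\bar a$, where $[c]$ is a Teichmüller lift. Put
$$\operatorname{rk}(X)=\dim V,\qquad \kappa(X)=t\left(\frac{\det(g\mid V_1)}{\det(g\mid V_0)}\right).$$
Finally put $B=\tau_{[0,2p-2]}E^{h\mu_{p-1}}$, where $\mu_{p-1}\subset\mathbf Z_p^\times$. There is a natural ring homomorphism $\pi_0\mathbb S\to\pi_0B^{hU}$.

**Theorem 1.0.4.** *The kernel of $\pi_0B^{hU}\to E_0$ is a $k$-vector space. It contains an element $\theta\neq0$ such that, for every dualizable $K(p-1)$-local spectrum $X$, the categorical dimension of $X$ has image*
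$$\operatorname{rk}(X)+\kappa(X)^p\,\theta\ \in\ \pi_0B^{hU}.$$
*In particular, $\dim X$ is irrational whenever $\kappa(X)\neq0$.*

### 1.1 Comments on the proof, and comparison with earlier work

The formula is easiest to see for a permutation module $E^Y$, where $Y$ is a finite $U$-set. A free $C_p$-orbit on which $g$ acts as $\sigma^i$ has dimension $p+i\theta$. In general $\kappa$ measures how far $g$ rotates the free $C_p$-orbits, like a gyration number in the sense of Boyle and Krieger [BK].

The Morava module of a π-finite space $A$ is usually far from a permutation module. Its fiber at the CM point, however, is a permutation representation. Indeed $\mathbf Z_p[\zeta]^\times$ lies both in the Morava stabilizer group and in $\mathrm{GL}_n(\mathbf Z_p)$, and character theory identifies the fiber with the functions on $\pi_0\operatorname{Map}(B\mathbf Z_p^n,A)$. So the task is to show that this one fiber controls the torsion in the dimension.

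In §3 we use the connectivity of relative $K$-theory to show that the dimension in $\pi_0B^{hU}$ is an additive invariant of equivariant $E_0$-modules. We compute it for line bundles, and for modules free over $E_0\rtimes C_p$. In §4 we show that these two classes generate. The filtration argument there is of the kind used for simple-minded systems [Dug]. The free module filtered by line bundles is the algebraic form of a $p$-cell complex familiar from higher real $K$-theory; see [Cha].

In §5 we need a representation of $\mathrm{SL}_2(\mathbf Z_3)$ whose characters at $g\sigma$ and $g\sigma^{-1}$ differ by $3$ times a unit. We find it inside a Weil representation, realized as in Dijkgraaf–Witten theory [DW] by a space with a quadratic $k$-invariant. Its character values are Gauss sums.

The height one computation of [CY] goes through Grothendieck–Witt theory. Heuts and Patchkoria [HP] extend cardinalities to a class of infinite groups, and study the torsion term at height one.

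## 2 Review of the objects appearing in the question

### 2.1 Cardinalities as traces

The assignment $A\mapsto\mathbb S^A$ extends to a symmetric monoidal functor on spans of π-finite spaces [HL, Har, CSY22]. A span $A\xleftarrow{f}Z\xrightarrow{m}A$ goes to the endomorphism $f_!m^*$. Consequently $\mathbb S^A$ is dualizable, and
$$\operatorname{tr}(f_!m^*)=|Z\times_{A\times A}A|.\tag{2.1}$$
In particular $\dim\mathbb S^A=\dim\mathbb S[A]$ is the cardinality of the free loop space. Cardinality is additive over components.

For a dualizable $K(n)$-local spectrum $X$, the completed homology $E_*X$ is finitely generated and $\pi_0\operatorname{End}(X)$ is a profinite ring. The trace and the action on $E_*X$ are continuous [HS, §§8, 11].

**Lemma 2.1.1.** *Let $R$ be the endomorphism of $\mathbb S^A$ defined by a span of π-finite $p$-spaces. Then the limits*
$$e_\pm=\lim_{N\to\infty}\bigl(1-(R\mp1)^{N!}\bigr)$$
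*exist and are idempotent. If every connected π-finite $p$-space has rational cardinality, then the summands $e_\pm\mathbb S^A$ have rational dimension.*

*Proof.* In a profinite monoid, $y^{N!}$ converges to an idempotent. By (2.1), each $\operatorname{tr}(R^i)$ is the cardinality of a π-finite $p$-space. Since $\mathbf Z_p$ is closed in $\pi_0\mathbb S$, it contains $\operatorname{tr}(e_\pm)=\dim e_\pm\mathbb S^A$. ∎

### 2.2 CM points and characters

Let $F/\mathbf Q_p$ be totally ramified of degree $n$, with ring of integers $\mathfrak o$. Put $O=\mathfrak o\otimes_{\mathbf Z_p}W(k)$, and let $\overline F$ be an algebraic closure of $O[1/p]$. A Lubin–Tate formal $\mathfrak o$-module over $O$ has special fiber of height $n$. Let $E$ be the associated Morava $E$-theory, let $\mathfrak m\subset E_0$ be the maximal ideal, and put $\omega=\pi_2E$.

The group $\mathfrak o^\times$ acts on $E$ by $\mathbf E_\infty$-maps [GH]. The classifying map $E_0\to O$ is invariant, and $a\in\mathfrak o^\times$ acts on $\omega\otimes O$ by $a^{\pm1}$. The sign depends on conventions and plays no role. Let $\Lambda$ be the Pontryagin dual of the group of torsion points. It is a free $\mathfrak o$-module of rank one.

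**Theorem 2.2.1** ([HKR, Lur]; see also [BM]). *Let $A$ be a π-finite $p$-space. Then $E^1(A)[1/p]=0$, the module $E^0(A)[1/p]$ is projective over $E_0[1/p]$, and*
$$E^0(A)\otimes_{E_0}\overline F\cong\operatorname{Fun}\bigl(\pi_0\operatorname{Map}(B\Lambda,A),\overline F\bigr).$$
*This isomorphism is compatible with pullback. It carries $f_!$ to summation over homotopy fibers, weighted by homotopy cardinality.*

By naturality in the formal group, $\mathfrak o^\times$ acts on the right side through its action on $\Lambda$.

### 2.3 The cohomology of $C_p$

Until §5.5 we assume that $p$ is odd, $n=p-1$ and $F=\mathbf Q_p(\zeta)$. Put $q=2p-2$.

**Theorem 2.3.1** (Hopkins–Miller; see [Nav, HMS], and [Rav] for the last assertion). *We have*
$$\hat H^*(C_p,E_*)=k[\alpha,\beta^{\pm1},\delta^{\pm1}]/(\alpha^2),$$
*with generators in bidegrees $(1,q)$, $(2,pq)$ and $(0,2p)$. The classes $\alpha$ and $\beta$ are the images of $\alpha_1$ and $\beta_1$ from the sphere. In the Tate spectral sequence, $d_{q+1}\delta\neq0$. The reduction of $\alpha$ modulo $\mathfrak m$ is nonzero.*

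Let $b$ generate $H^2(C_p,\mathbf Z)$. Its image is a nonzero multiple of $\beta\delta^{-n}$. We use the following consequences.

* **(H1)** Reduction gives an isomorphism $\hat H^0(C_p,E_0)\cong k$, and $\hat H^0(C_p,\omega^j)=0$ if $p\nmid j$.
* **(H2)** Reduction gives an isomorphism $H_1(C_p,E_0)\cong H_1(C_p,k)=k$.
* **(H3)** The group $H^{q-1}(C_p,\pi_qE)$ is spanned by $\alpha b^{n-1}$, so $g$ acts trivially on it. It contains the nonzero element $d_{q+1}(b^{-1})$. Moreover $H^q(C_p,\pi_qE)=0$.

The map $d_{q+1}$ is $k$-linear, because it is a derivation and $k$ is perfect.

## 3 Dimensions of equivariant modules

In this section we attach a dimension to a purely algebraic object, and compute it in two cases.

### 3.1 An additive invariant

Put $\ell=\tau_{\geq0}E^{h\mu_{p-1}}$. Then $\pi_*\ell=E_0[v]$ with $|v|=q$, and $B=\tau_{\leq q}\ell$. Homotopy fixed points preserve coconnectivity, so $\pi_0\ell^{hU}=\pi_0(E^{h\mu_{p-1}})^{hU}$. This defines the map $\pi_0\mathbb S\to\pi_0B^{hU}$. There is an exact sequence
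$$0\to H^q(U,\pi_qE)\to\pi_0B^{hU}\to E_0 .$$
By (H3), the boundary map for the action of $g$,
$$\partial\colon\pi_1B^{hC_p}=H^{q-1}(C_p,\pi_qE)\to H^q(U,\pi_qE),$$
is an isomorphism.

By a *module* we mean a finitely generated $E_0$-module with a semilinear action of $U$. Let $\mathcal G$ be the Grothendieck group of modules. As $E_0$ is regular, the derived fiber over $O[1/p]$ is defined on $\mathcal G$. So the formulas of §1 give homomorphisms $\operatorname{rk}\colon\mathcal G\to\mathbf Z$ and $\kappa\colon\mathcal G\to k$.

**Proposition 3.1.1.** *There is a homomorphism $\operatorname{dm}\colon\mathcal G\to\pi_0B^{hU}$ with the following property. If $P$ is a $U$-equivariant perfect $\ell$-module, then $\dim P$ maps to $\operatorname{dm}[P\otimes_\ell E_0]$.*

*Proof.* Categorical dimension extends to a map of spectra
$$K(\ell)\to\operatorname{THH}(\ell)\to\ell,$$
the Dennis trace followed by multiplication, and this map is natural in $\ell$ [HSS]. The fiber of $\ell\to E_0$ is $q$-connective. Hence the fiber of $K(\ell)\to K(E_0)$ is $(q+1)$-connective [Wal]. We obtain a $U$-equivariant map
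$$K(E_0)\to\tau_{\leq q}K(E_0)\simeq\tau_{\leq q}K(\ell)\to B.$$
A module defines a class in $\pi_0K(E_0)^{hU}$, additively in exact sequences. Define $\operatorname{dm}$ by taking its image. ∎

**Corollary 3.1.2.** *For a dualizable $K(n)$-local spectrum $X$, the image of $\dim X$ in $\pi_0B^{hU}$ is*
$$\sum_{i=0}^{q-1}(-1)^i\operatorname{dm}\bigl[(E_iX)^{\mu_{p-1}}\bigr].$$

*Proof.* Let $P$ be the connective cover of $L_{K(n)}(E^{h\mu_{p-1}}\otimes X)$. Its homotopy is finitely generated over the regular ring $E_0[v]$, so $P$ is perfect. Inverting $v$ recovers the base change of $X$. Thus $\dim P$ is the image of $\dim X$. Finally $P\otimes_\ell E_0=P/v$ has the homotopy groups of $P$ in degrees $0\leq i<q$, and no others. ∎

### 3.2 Line bundles

**Proposition 3.2.1.** *If a module $M$ is invertible over $E_0$, then $\operatorname{dm}[M]=1$.*

*Proof.* We have $\tau_{\leq q}B\mathrm{GL}_1(\ell)=B\mathrm{GL}_1(E_0)$. So $\operatorname{dm}[M]$ is computed by truncating $\dim\colon B\mathrm{GL}_1(\ell)\to\Omega^\infty\ell$. Dimension is naturally multiplicative and invariant under duality. Hence the square of this map is equivariantly homotopic to $1$. Writing $\operatorname{dm}[M]=1+\epsilon$ with $\epsilon$ nilpotent, we get $\epsilon(2+\epsilon)=0$, so $\epsilon=0$. ∎

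### 3.3 Free modules

Let $\mathcal A=E_0\rtimes C_p$ be the twisted group ring, which is local. Call a module *free* if it is free over $\mathcal A$.

**Lemma 3.3.1.** *There is a free module of rank one over $\mathcal A$ that has a $U$-stable filtration whose graded pieces are powers of $\omega$.*

*Proof.* The cone of $\alpha_1$ gives a module $N$ that is an extension of two powers of $\omega$. By Theorem 2.3.1, $\sigma$ acts on $N/\mathfrak mN$ by a Jordan block of size two. Hence $\operatorname{Sym}^{p-1}(N/\mathfrak mN)\cong k[C_p]$. By Nakayama's lemma and a comparison of ranks, $\operatorname{Sym}^{p-1}N\cong\mathcal A$. ∎

**Proposition 3.3.2.** *There is an element $\theta\neq0$ of $H^q(U,\pi_qE)$ such that $\operatorname{dm}[M]=\operatorname{rk}(M)+\kappa(M)^p\theta$ for every free module $M$. Moreover $\kappa(\omega\otimes M)=\kappa(M)$.*

*Proof.* Write $M=\mathcal A^r$. The action of $g$ is the standard one, composed with an $\mathcal A$-linear automorphism $h$. Let $\tilde D\in O[C_p]^\times$ be the determinant of $h$ at the CM point, and let $D\in k[C_p]^\times$ be its reduction. Regard both as polynomials in $\sigma$. Then $\det(g\mid V_j)=\tilde D(\zeta^j)$, so
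$$t(\det(g\mid V_j))=t(\tilde D(1))+jD'(1)/D(1).$$
Hence $\kappa(M)=D'(1)/D(1)$. Tensoring with $\omega$ shifts $j$ and multiplies all these determinants by the same unit. This proves the last assertion.

Now lift $h$ to an automorphism of $\tilde{\mathcal A}^r$, where $\tilde{\mathcal A}=\ell\rtimes C_p$. This automorphism is a loop in the space of $C_p$-equivariant perfect $\ell$-modules. Taking dimensions along it gives a class $\lambda(h)\in\pi_1B^{hC_p}$. Composing the action of $g$ with $h$ changes a homotopy fixed point for $\mathbf Z$ by this loop. Therefore
$$\operatorname{dm}[M]=r\operatorname{dm}[\mathcal A]+\partial\lambda(h).\tag{3.1}$$

By naturality, $\lambda(h)$ is the image of the Dennis trace of $h$ under
$$\operatorname{THH}(\tilde{\mathcal A})\to\operatorname{THH}(\ell)^{hC_p}\to B^{hC_p}.$$
The first map is induced by the forgetful functor. The $C_p$-grading of $\tilde{\mathcal A}$ splits its source into summands indexed by $c\in C_p$.

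Under Morita equivalence, the forgetful functor is extension of scalars along the graded map $\tilde{\mathcal A}\to\operatorname{Map}(C_p,\ell)\rtimes C_p$. Here the residual action of $C_p$ on the target is by translation. For $c\neq1$, the degree $c$ part of THH of the target vanishes, since $c$ permutes the evident idempotents freely. So only the summand $c=1$ contributes. This summand is $\operatorname{THH}(\ell)_{hC_p}$, and the map on it is the norm, being induced by induction followed by restriction.

It follows that $\lambda(h)$ is the norm of a class in $\pi_1B_{hC_p}=H_1(C_p,E_0)$. By (H2), we may compute that class after reducing along $\mathcal A\to k[C_p]$. There the Dennis trace of $h$ is
$$d\log D=\sum_ia_i\,\sigma^i\,d\log\sigma\in\operatorname{HH}_1(k[C_p]).$$
Its component for $c=1$ is $a_0$, which equals $\kappa(M)^p$ by Lemma A.1.

The norm $\pi_1B_{hC_p}\to\pi_1B^{hC_p}$ is, up to sign, the connecting map in Tate cohomology for $\Sigma^q\pi_qE\to B\to E_0$. That map is $d_{q+1}$ on $\hat H^{-2}(C_p,E_0)$, which is $k$-linear and nonzero by (H3). So $\partial\lambda(h)=\kappa(M)^p\theta$ for a fixed $\theta\neq0$.

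It remains to find $\operatorname{dm}[\mathcal A]$. The module of Lemma 3.3.1 has $\operatorname{dm}=p$ by Proposition 3.2.1. It has $\kappa=0$ because $t(g)=0$. Thus (3.1) gives $\operatorname{dm}[\mathcal A]=p$. ∎

## 4 The local term at the CM point

We deduce Theorem 1.0.4 from the following dévissage. For $c\in k^\times$, let $\omega^j(c)$ be $\omega^j$ with the action of $g$ multiplied by $[c]$.

**Proposition 4.0.1.** *The group $\mathcal G$ is generated by the free modules and the modules $\omega^j(c)$.*

### 4.1 The stable category

A *lattice* is an $\mathcal A$-module that is finite free over $E_0$. Lattices form a Frobenius exact category whose projective objects are the free $\mathcal A$-modules. Its stable category $\mathcal S$ is triangulated and is equivalent to $D^b(\mathcal A)/\operatorname{Perf}(\mathcal A)$ [Buc]. For lattices,
$$\operatorname{Hom}_{\mathcal S}(M,M')=\hat H^0(C_p,\operatorname{Hom}_{E_0}(M,M')).$$
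By (H1), this is a finite-dimensional $k$-vector space, and any nonzero map $\omega^i\to\omega^j$ in $\mathcal S$ is an isomorphism.

Let $\mathcal F_r\subset\mathcal S$ consist of the iterated extensions of at most $r$ powers of $\omega$, and let $\mathcal F=\bigcup_r\mathcal F_r$.

**Lemma 4.1.1.** *Every object of $\mathcal S$ is a retract of an object of $\mathcal F$.*

*Proof.* Twisting Lemma 3.3.1 shows that $\Sigma^{\pm1}\omega^j\in\mathcal F$. So $\mathcal F$ is a triangulated subcategory, stable under twisting by $\omega$. The invariant regular sequence $p,v_1,\dots,v_{n-1}$ shows that $k\in\mathcal F$. Hence $\mathcal F$ contains every $\mathcal A$-module of finite length.

Choose a system of parameters $f_1,\dots,f_n$ of $E_0$ consisting of $C_p$-invariant elements. By (H1), each $f_i$ acts as zero on every object of $\mathcal S$. Taking cones successively, we find that a lattice $M$ is a retract in $\mathcal S$ of $M/(f_1,\dots,f_n)M$. ∎

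**Lemma 4.1.2.** *If $M\in\mathcal F_r$ and $f\colon\omega^j\to M$ is nonzero in $\mathcal S$, then the cone of $f$ lies in $\mathcal F_{r-1}$.*

*Proof.* Choose a triangle $M'\to M\to\omega^i$ with $M'\in\mathcal F_{r-1}$. If the composite $\omega^j\to\omega^i$ is nonzero, it is an isomorphism and the cone of $f$ is $M'$. Otherwise $f$ lifts to a nonzero map into $M'$. Then induction and the octahedral axiom give the claim. ∎

### 4.2 Proof of Theorem 1.0.4

*Proof of Proposition 4.0.1.* By Nakayama's lemma, the action of $g$ on a module lifts to an automorphism of its minimal free cover over $\mathcal A$. High syzygies are lattices. So it suffices to treat a module $M$ that is a lattice. We induct on the least $r$ for which $M$ is a retract of an object of $\mathcal F_r$. If $r=0$, then $M$ is free.

Suppose $r>0$. Some $\operatorname{Hom}_{\mathcal S}(\omega^j,M)$ is nonzero, since otherwise no object of $\mathcal F$ would map nontrivially to $M$. Choose an eigenvector for $g$ in this space. For a suitable $I=\omega^j(c)$, it is represented by an $\mathcal A$-linear map $f\colon I\to M$ that commutes with $g$ in $\mathcal S$.

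Let $\pi\colon Q=M\otimes\mathbf Z[C_p]\to M$ be the augmentation. The module $Q$ is free, and $gf-fg=\pi s$ for some $g$-semilinear map $s\colon I\to Q$. Let $g$ act on $I\oplus Q$ by
$$g(x,y)=(gx,\ gy+sx).$$
Then $(f,\pi)\colon I\oplus Q\to M$ is a surjection of modules. Let $N$ be its kernel. Embed $N$ in the free module $Q'=N\otimes\mathbf Z[C_p]$ using the norm element, and let $M'$ be the quotient. In $\mathcal G$ we have
$$[M]=[I]+[Q]-[Q']+[M'].$$
The lattice $M'$ represents the cone of $f$. By Lemma 4.1.2, it is a retract of an object of $\mathcal F_{r-1}$. ∎

*Proof of Theorem 1.0.4.* The identities
$$\operatorname{dm}[M]=\operatorname{rk}(M)+\kappa(M)^p\theta,\qquad\kappa(\omega\otimes M)=\kappa(M)$$
are additive in $M$. They hold for free modules by Proposition 3.3.2. They hold for $\omega^j(c)$ by Proposition 3.2.1, since $t(g)=t([c])=0$. So they hold on $\mathcal G$.

Now apply Corollary 3.1.2. For $\epsilon=0,1$, the modules $(E_{2m+\epsilon}X)^{\mu_{p-1}}$ with $0\leq m<p-1$ are the $\mu_{p-1}$-eigenspaces of $E_\epsilon X$, twisted by powers of $\omega$. This gives the formula. If $\dim X$ is rational, its image in $E_0$ shows that it equals $\operatorname{rk}(X)$, and then $\kappa(X)=0$. ∎

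## 5 Application to cardinalities

### 5.1 A 2-type and a correspondence

Let $p=3$ and $\mathfrak o=\mathbf Z_3[\zeta]$. Let $\operatorname{val}$ be the valuation with $\operatorname{val}(\varpi)=1$. Take
$$g=\frac{1+3\sqrt{-3}}{1-3\sqrt{-3}},$$
so that $g$ has norm $1$ and $\operatorname{val}(g-1)=3$. Put
$$L=\mathfrak o/\varpi^5,\qquad J=\mathbf Z/27,\qquad\langle a,a'\rangle=\operatorname{Tr}(a\overline{a'})\in J.$$
This symmetric pairing is perfect, because the different is $(\varpi)$. The subgroup $D=\varpi^3L$ has $D^\perp=\varpi^2L$, and $\langle D^\perp,D^\perp\rangle=9J$.

Let $\Gamma\subset L^\times$ be generated by $g\zeta$ and $4$, which have orders $3$ and $9$. It acts on $L$ by multiplication and on $J$ by the norm, compatibly with the pairing. It acts trivially on $D^\perp/D$. The norm maps $\langle4\rangle$ isomorphically onto $1+3J$, and its kernel on $\Gamma$ is $\Gamma_1=\langle g\zeta\rangle$.

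Define a simplicial set $\mathcal X$ whose $m$-simplices are the pairs of normalized cochains
$$a\in C^1(\Delta^m;L),\quad b\in C^2(\Delta^m;J),\qquad da\in C^2(\Delta^m;D),\quad db=\langle a\cup da\rangle .$$
The cochain $\langle a\cup da\rangle$ is closed, because $D$ is isotropic. The cochains $a$ alone form a model of $B(L/D)$, and $\mathcal X$ is a principal $K(J,2)$-bundle over it.

Similarly, the cochains $e\in C^1(\Delta^m;D^\perp)$ with $de$ valued in $D$ form a simplicial abelian group $\mathcal E\simeq B(D^\perp/D)$. Define
$$m\colon\mathcal X\times\mathcal E\to\mathcal X,\qquad m(a,b,e)=(a+e,\ b-\langle a\cup e\rangle).$$
The Leibniz rule and $\langle D,D^\perp\rangle=0$ show that $m$ lands in $\mathcal X$. Both $m$ and the projection are strictly $\Gamma$-equivariant. So they define a span
$$A\xleftarrow{\ \mathrm{pr}\ }(\mathcal X\times\mathcal E)_{h\Gamma}\xrightarrow{\ m\ }A,\qquad A=\mathcal X_{h\Gamma}.$$
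Let $R=\mathrm{pr}_!m^*$, and let $e_\pm$ be as in Lemma 2.1.1.

**Theorem 5.1.1.** *We have $\kappa(e_+\mathbb S^A)\neq\kappa(e_-\mathbb S^A)$.*

By Theorem 1.0.4 and Lemma 2.1.1, this implies Theorem 1.0.2 for $(p,n)=(3,2)$. The proof occupies the next three subsections.

### 5.2 The twisted sectors

By Theorem 2.2.1, the fiber of $E^0(A)$ at the CM point is
$$V=\bigoplus_{\nu\colon\Lambda\to\Gamma}\operatorname{Fun}(Y_\nu)^\Gamma .$$
Here $Y_\nu$ is the set of homotopy classes of sections of the $\mathcal X$-bundle over $B\Lambda$ with monodromy $\nu$. The operator $R$ preserves each summand. The space of sections of $\mathcal E$ has nine components, each with fundamental group of order three. Hence
$$(Rf)(y)=\frac13\sum_{e\in H^1(\Lambda,D^\perp/D)}f(m(y,e)).\tag{5.1}$$
In particular $R$ and $e_\pm$ are defined over $\mathbf Q_3$. We must compute
$$\chi(\gamma)=\operatorname{tr}\bigl((e_+-e_-)\gamma\mid V\bigr)\qquad\text{for }\gamma=g^r\sigma^{\pm1},\quad r=1,3,9,\dots$$

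Define $\mathcal X'$, $Y'_\nu$ and $V'\subset V$ in the same way, with $J/9J$ in place of $J$.

**Lemma 5.2.1.** *The idempotents $e_\pm$ vanish on $V'$. Only homomorphisms $\nu\colon\Lambda\to\Gamma_1$ contribute to $V/V'$.*

*Proof.* Since $\langle D^\perp,D^\perp\rangle=9J$, the map $m$ defines a group action of $\mathcal E$ on $\mathcal X'$. So (5.1) gives $R^2=3R$ on $V'$, and $e_\pm=0$ there.

The set $Y'_\nu$ is the quotient of $Y_\nu$ by $H^2(\Lambda,9J)$. This group acts through $H^2(\Lambda,J)$, which is the group of $\nu$-coinvariants of $J$. If $\nu$ does not land in $\Gamma_1$, then $9J$ maps to zero in the coinvariants, and $Y_\nu=Y'_\nu$. ∎

Only those $\nu$ fixed by $\gamma$ contribute to $\chi(\gamma)$. Since $\operatorname{val}(\gamma-1)=1$, these are the $\nu$ that factor through $\Lambda/\varpi\Lambda$. They are fixed by all of $U$.

**Lemma 5.2.2.** *If $\nu$ induces an isomorphism $\Lambda/\varpi\Lambda\cong\Gamma_1$, then $g$ acts trivially on $Y_\nu$.*

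*Proof.* Let $x_1$ generate $\Lambda$ over $\mathfrak o$, and put $x_2=\varpi x_1$. The stabilizer $I$ of $\nu$ in $\mathrm{SL}(\Lambda)$ is the pro-3 Iwahori subgroup for this basis.

We first show that $I$ acts trivially on $H^1(\Lambda,L/D)$. The element $x_1$ acts on $L/D=\mathfrak o/\varpi^3$ by $\zeta^{\pm1}$, and $x_2$ acts trivially. A cocycle $a$ has $a(x_2)\in\varpi^2(L/D)$ and $a(3x_1)=a(3x_2)=0$. Its class is determined by $a(x_1)\bmod\varpi$ and $a(x_2)$. Both are unchanged by $I$.

The group $H^2(\Lambda,J)=J$ acts transitively on each fiber of $Y_\nu\to H^1(\Lambda,L/D)$, and it commutes with $I$. So $I$ acts on $Y_\nu$ through an abelian quotient.

Let $u(s)$ send $x_1$ to $x_1+sx_2$, and let $l(s)$ send $x_2$ to $x_2+sx_1$, each fixing the other basis vector. Commutators with $\operatorname{diag}(4,4^{-1})$ give $u(3\mathbf Z_3)$ and $l(9\mathbf Z_3)$. Modulo these, $[u(1),l(3)]$ is a topological generator of the diagonal subgroup of $I$. So the closed commutator subgroup of $I$ contains all three subgroups. It therefore contains $g$, since $(g-1)x_1\in\langle9x_1,3x_2\rangle$ and $(g-1)x_2\in9\Lambda$. ∎

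On a $\mathbf Q_3$-representation of $C_3$, the elements $\sigma$ and $\sigma^{-1}$ have the same trace. Hence the sectors in Lemma 5.2.2 contribute equally to $\chi(g^r\sigma)$ and $\chi(g^r\sigma^{-1})$. Let $\chi_1$ denote the contribution of the sector $\nu=1$. Then
$$\chi(g^r\sigma^{-1})-\chi(g^r\sigma)=\chi_1(g^r\sigma^{-1})-\chi_1(g^r\sigma).\tag{5.2}$$

### 5.3 The untwisted sector

Let $W=\operatorname{Hom}(\Lambda,L)$, a group of order $3^{10}$. Cup product gives a perfect alternating pairing $(\ ,\ )\colon W\times W\to J$. Put $\mathfrak D=\operatorname{Hom}(\Lambda,D)$, which has order $3^4$. Then $\mathfrak D^\perp=\operatorname{Hom}(\Lambda,D^\perp)$.

The condition $da=0$ cuts out $BL\times K(J,2)\subset\mathcal X$. This gives a map $W\times J\to Y_1$, written $(w,b)\mapsto[w,b]$. Every loop in $\operatorname{Map}(B\Lambda,B(L/D))$ lifts to $\operatorname{Map}(B\Lambda,BL)$. Hence $J$ acts freely on $Y_1$, which is therefore a $J$-torsor over $W/\mathfrak D$. A cocycle $d\in\mathfrak D$ is null-homotopic as a map to $\mathcal E$, so applying $m$ gives
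$$[w+d,\ b-(w,d)]=[w,b].$$
By counting, these are the only relations. In particular $\mathrm{GL}(\Lambda)$ acts on $Y_1$ through $\mathrm{GL}_2(\mathbf Z/27)$.

It follows that $\operatorname{Fun}(Y_1)/\operatorname{Fun}(Y_1')=\bigoplus_\psi V_\psi$, where $\psi$ runs over the faithful characters of $J$, and
$$V_\psi=\{f\colon W\to\overline F\ :\ f(w+d)=\psi((w,d))f(w)\text{ for }d\in\mathfrak D\}.$$
A pair $(\gamma,u)\in\mathrm{SL}(\Lambda)\times\Gamma_1$ defines a symplectic automorphism $s\colon w\mapsto u\cdot(w\circ\gamma)$ of $W$. It acts on $V_\psi$ by pullback.

**Proposition 5.3.1.** *On $V_\psi$ we have $R^2=1$. For $\gamma=g^r\zeta^{\pm1}$ and $u\in\Gamma_1$, we have*
$$\tau_\psi(\gamma,u):=\operatorname{tr}(Rs^*\mid V_\psi)=3^{-5}\sum_{w\in W}\psi((w,sw))=\pm(\sqrt{-3})^{\,i},$$
*where $i=\min\bigl(5,\ \operatorname{val}((u^{-1}-\gamma)(u^{-1}-\bar\gamma))\bigr)$.*

*Proof.* By (5.1),
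$$(Rf)(w)=\frac13\sum_{e\in\mathfrak D^\perp/\mathfrak D}\psi(-(w,e))f(w+e).$$
Apply this twice, and let $z$ be the sum of the two variables. The term indexed by $z$ acquires the factor $\frac19\sum_e\psi(-(e,z))$, which vanishes unless $z\in\mathfrak D$. So $R^2=1$.

The formula $3^{-5}\sum_{e\in\mathfrak D^\perp}\psi(-(w,e))f(w+e)$ extends $R$ to all functions on $W$, with image in $V_\psi$. Computing the trace on that larger space gives
$$\tau_\psi(\gamma,u)=3^{-5}\sum_{(s-1)w\in\mathfrak D^\perp}\psi((w,sw)).$$
For $d\in\mathfrak D$ we have
$$(w+d,\ s(w+d))=(w,sw)+(d,(s-s^{-1})w).$$
Since $s$ has 3-power order, $s+1$ is invertible. Hence each coset of $\mathfrak D$ with $(s-1)w\notin\mathfrak D^\perp$ sums to zero, and the sum may be extended over $W$.

The quadratic form $(w,sw)$ has radical $\ker(s-1)$. As $\Lambda$ is cyclic over $\mathbf Z_3[\gamma]$, this kernel is isomorphic to the subgroup of $L$ killed by $(u^{-1}-\gamma)(u^{-1}-\bar\gamma)$. So it has order $3^i$. The Gauss sum of a nondegenerate quadratic form on a group of order $3^{10-i}$ is $\pm(\sqrt{-3})^{10-i}$, as one sees by diagonalizing. This gives the last equality. ∎

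The group $\langle4\rangle$ permutes the eighteen faithful characters freely, with two orbits represented by some $\psi$ and $\psi^{-1}$. Also $e_+-e_-=R$ on each $V_\psi$. Therefore
$$\chi_1(\gamma)=\frac13\sum_{u\in\Gamma_1}\bigl(\tau_\psi(\gamma,u)+\tau_{\psi^{-1}}(\gamma,u)\bigr).\tag{5.3}$$
The two terms in the bracket are equal if $i$ is even, and they cancel if $i$ is odd. Conjugation is an isometry of $L$ that carries $u$ to $u^{-1}$. So the Gauss sums for $u$ and $u^{-1}$ agree.

### 5.4 Proof of Theorem 5.1.1

For $r\geq3$, both $g^r\zeta$ and $g^r\zeta^{-1}$ act cyclically on $\Lambda$, with characteristic polynomial congruent to $T^2+T+1$ modulo $27$. They are therefore conjugate in $\mathrm{GL}_2(\mathbf Z/27)$, and (5.2) vanishes.

For $r=1$, Proposition 5.3.1 and (5.3) give the following values.

| $\gamma$ | $i$ for $u=1$ | $i$ for $u\neq1$ | $\chi_1(\gamma)$ |
|---|---|---|---|
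| $g\zeta$ | $2$ | $5$ | $\pm2$ |
| $g\zeta^{-1}$ | $2$ | $4$ | $\pm2\pm12$ |

The entry $4$ is $\operatorname{val}(g\zeta-g\zeta^{-1})+\operatorname{val}(g\zeta-g^{-1}\zeta)=1+3$.

So $\chi(g\sigma^{-1})-\chi(g\sigma)$ differs from $\pm12$ by $0$ or $\pm4$. By Lemma A.2 it is divisible by $3$, so it equals $\pm12$. The same lemma now gives
$$\kappa(e_+\mathbb S^A)-\kappa(e_-\mathbb S^A)=\pm12/3\neq0\quad\text{in }\mathbf F_3 .$$
∎

### 5.5 The prime $2$

We finish the proof of Theorem 1.0.2. The case $n=1$ is [CY], so let $p=2$ and $n\geq2$.

By [CSY24], the fiber of $\mathbb S[K(\mathbf Z/8,n)]\to\mathbb S[K(\mathbf Z/4,n)]$ is a Galois extension of $\mathbb S$ with group $(\mathbf Z/8)^\times$. On automorphisms of the formal group, it is classified by the reduced norm modulo $8$. Let $Q$ be its homotopy orbits under $\{\pm1\}$. Then $Q$ is the quadratic extension associated with the reduced norm valued in $(\mathbf Z/8)^\times/\{\pm1\}$. By (2.1), $\dim Q$ is the difference of the cardinalities of the free loop spaces of $K(\mathbf Z/8,n)_{h\{\pm1\}}$ and $K(\mathbf Z/4,n)_{h\{\pm1\}}$. It suffices to show that $\dim Q$ is irrational.

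In §2.2 take $F=\mathbf Q_2(\varpi)$, where $\varpi^n+2\varpi^{n-1}+2=0$. Put $g=1+2\varpi$, whose norm is $5$ modulo $8$. Let $U=C_2\times\mathbf Z$ act through $-1$ and $g$, and put $B=\tau_{[0,2]}E$.

After base change to $E$, the extension $Q$ is the permutation module on two points. The element $-1$ fixes both points and $g$ exchanges them. The transposition defines the class $\eta$ in the first stable stem. So, as in (3.1), the image of $\dim Q$ in $\pi_0B^{hU}$ is $2+\partial\eta$.

Here $\pi_1B^{hC_2}=H^1(C_2,\omega)=\omega/2$, and $\eta$ corresponds to $v_1$. The kernel of $\partial$ is the image of $g-1$. Since $g\equiv1\pmod2$, this image maps to zero in $\omega\otimes O/2$.

On the other hand, the nonzero $\varpi$-torsion point of the Lubin–Tate module has the valuation of $\varpi$, and all other nonzero $2$-torsion points have smaller valuation. By the Newton polygon, the coefficient of $T^2$ in $[2](T)$ has the valuation of $2/\varpi$. So $v_1\neq0$ in $\omega\otimes O/2$. Hence $\partial\eta\neq0$, and $\dim Q$ is irrational. ∎

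## A Two elementary lemmas

**Lemma A.1.** *Let $D\in k[\sigma]$ with $D(1)\neq0$. In $k[C_p]$, the coefficient of $1$ in $\sigma D'(\sigma)/D(\sigma)$ is $(D'(1)/D(1))^p$.*

*Proof.* Both quantities turn products into sums, so we may take $D=a+c\sigma$. Then
$$\sigma D'/D=c\sigma(a+c\sigma)^{p-1}/(a+c)^p,$$
and the coefficient of $\sigma^p=1$ is $c^p/(a+c)^p$. ∎

**Lemma A.2.** *Let $\chi$ be the character of a virtual $\mathbf Q_3$-representation of $U=C_3\times\mathbf Z$ that factors through a finite 3-group. For $r=1,3,9,\dots$, the numbers*
$$c_r=\frac{\chi(g^r\sigma^{-1})-\chi(g^r\sigma)}{3r}$$
*are integers, almost all zero, and $\kappa\equiv\sum_rc_r\pmod3$.*

*Proof.* The $\mathbf Q_3$-representations of an abelian 3-group are integer combinations of permutation representations. So it suffices to treat $U/H$, where $H$ has 3-power index.

If $H$ contains $\sigma$, or if $H=\langle g^r\rangle$, then $\kappa$ and all the $c_r$ vanish. Otherwise $H=\langle g^r\sigma^{\mp1}\rangle$ for some $r$. In that case $c_r=\pm1$ and the other terms vanish. Also $V_j$ has dimension $r$, and $g$ acts on it as a cyclic shift with $g^r=\zeta^{\pm j}$. Since $r$ is odd, $\det(g\mid V_j)=\zeta^{\pm j}$, and so $\kappa=\pm1$. ∎
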